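# When does oversampling generate super-wavelets? Sharp oversampling theorems for real dilations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay and Jorgensen showed that admissible oversampling of a wavelet frame with an integer dilation generates a super-wavelet frame. For every real expansive dilation and every oversampling lattice, we determine when this happens and how many copies of $L^2(\mathbb R^d)$ are needed. Oversampling generates super-wavelets exactly when it preserves all frame bounds, and the sufficient condition of Bownik and Lemvig for the latter is also necessary. We also characterize the lattices that preserve the frame property when the bounds are allowed to change. For every other lattice there are nearly orthonormal Riesz wavelet bases whose oversampled systems are not even Bessel sequences.

## 1. Introduction and results

Throughout, $A$ is a real $d\times d$ matrix all of whose eigenvalues have modulus greater than $1$, and $B=A^T$. Let $\Lambda\supset\mathbb Z^d$ be a lattice, and put
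$$G=\Lambda/\mathbb Z^d,\qquad p=|G|,\qquad L=\{\gamma:\gamma\cdot\lambda\in\mathbb Z\text{ for all }\lambda\in\Lambda\}\subset\mathbb Z^d .$$
Let $Df(x)=|\det A|^{1/2}f(Ax)$ and $T_tf(x)=f(x-t)$. For a finite family $\Psi$ in $L^2=L^2(\mathbb R^d)$, the affine system and its oversampling are
$$X(\Psi)=\{D^jT_k\psi\}_{j\in\mathbb Z,\,k\in\mathbb Z^d,\,\psi\in\Psi},\qquad X^\Lambda(\Psi)=\{p^{-1/2}D^jT_\lambda\psi\}_{j\in\mathbb Z,\,\lambda\in\Lambda,\,\psi\in\Psi}.$$
We use the countable groups of finite sums
$$K=\sum_{j\in\mathbb Z}B^j\mathbb Z^d,\qquad N=\sum_{j\in\mathbb Z}B^jL .$$

### 1.1. Previously known results

For an integer matrix $A$, the lattice $\Lambda$ is *admissible* if $A\Lambda\subset\Lambda$ and $A^{-1}\mathbb Z^d\cap\Lambda=\mathbb Z^d$, that is, if $A$ permutes $G$. The second oversampling theorem says that admissible oversampling preserves frame bounds. It is due to Chui and Shi [CSh] in the dyadic case and was extended in [RS, La, J]. Chui and Sun [CSu] proved that admissibility is necessary when $A$ is an integer matrix and $A\Lambda\subset\Lambda$.

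For integer $A$ and admissible $\Lambda$, Dutkay and Jorgensen [DJ] realized $X^\Lambda(\Psi)$ as one component of an affine system in $(L^2)^p$. That system is a frame with given bounds, or an orthonormal basis, exactly when $X(\Psi)$ is.

Hernández, Labate, Weiss and Wilson [HLWW] extended the second oversampling theorem to rational dilations. The most general version I know is due to Bownik and Lemvig [BL]. For any real expansive $A$, they prove that frame bounds are preserved if
$$N\cap\mathbb Z^d\subset L. \tag{BL}$$

### 1.2. Super-affine structures

A *twist* $\mathfrak t$ consists of a finite-dimensional complex Hilbert space $\mathcal H$, a unitary $U$ on $\mathcal H$, a unitary representation $\rho$ of $G$ on $\mathcal H$, and vectors $v_1,\dots,v_r\in\mathcal H$. We also regard $\rho$ as a representation of $\Lambda$. On $L^2\otimes\mathcal H$ put $\mathbf D=D\otimes U$ and $\mathbf T_\lambda=T_\lambda\otimes\rho(\lambda)$, and define
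$$X^{\mathfrak t}(\Psi)=\{\mathbf D^j\mathbf T_\lambda(\psi\otimes v_\alpha): j\in\mathbb Z,\ \lambda\in\Lambda,\ \psi\in\Psi,\ 1\le\alpha\le r\}.$$

A twist is a *super-affine structure of multiplicity $r$* if $v_1,\dots,v_r$ are unit vectors and there is a unit vector $v_0$, fixed by $U$ and $\rho$, with
$$\langle v_1,v_0\rangle=p^{-1/2},\qquad \langle v_\alpha,v_0\rangle=0\quad(\alpha\ge2).$$
The projection of $X^{\mathfrak t}(\Psi)$ onto the component $L^2\otimes v_0$ is then $X^\Lambda(\Psi)$, apart from zero vectors. We call the structure

* *universal* if, whenever $X(\Psi)$ is a frame with bounds $a,b$, the system $X^{\mathfrak t}(\Psi)$ is a frame for $L^2\otimes\mathcal H$ with bounds $a,b$;
* *covariant* if $\rho$ extends to a unitary representation of $\sum_jA^j\Lambda$ satisfying $\rho(A\lambda)=U^{-1}\rho(\lambda)U$, which gives $\mathbf D\mathbf T_{A\lambda}=\mathbf T_\lambda\mathbf D$.

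The structure in [DJ] is universal and covariant, with $r=1$.

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d\supset G$. Call $x\in(\mathbb T^d)^{\mathbb Z}$ *coherent* if, for all finitely supported sequences $(\gamma_j)$ in $\mathbb Z^d$,
$$\sum_jB^j\gamma_j=0\quad\Longrightarrow\quad\sum_j\gamma_j\cdot x_j\equiv0\pmod 1 .$$
Let $\mathrm{pr}:G\times\{1,\dots,r\}\to G$ be the first coordinate. Call a permutation $\sigma$ of $G\times\{1,\dots,r\}$ *coherent* if $(\mathrm{pr}\,\sigma^jy)_{j\in\mathbb Z}$ is coherent for every $y$.

### 1.3. New results

**Theorem 1.** *The following are equivalent.*

1. *Condition (BL) holds.*
2. *A universal super-affine structure exists.*
3. *Whenever $X(\Psi)$ is a frame with bounds $a,b$, so is $X^\Lambda(\Psi)$.*
4. *Statement 3 holds whenever $\Psi$ is a single band-limited function.*

**Theorem 2.** *(a) A universal structure of multiplicity $r$ has $\dim\mathcal H=pr$. One exists if and only if $G\times\{1,\dots,r\}$ has a coherent permutation. It can then be chosen so that $X^{\mathfrak t}(\Psi)$ is a frame with bounds $a,b$, a Riesz basis, or an orthonormal basis if and only if $X(\Psi)$ has the same property.*

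*(b) A covariant universal structure of multiplicity one exists if and only if $G$ has an automorphism $\tau$ which is a coherent permutation and satisfies, for all finitely supported $(\lambda_j)$ in $\Lambda$,*
$$\sum_jA^j\lambda_j=0\quad\Longrightarrow\quad\sum_j\tau^j(\lambda_j+\mathbb Z^d)=0. \tag{1}$$

The theorem of [DJ] is the case of an integer matrix with $\tau=A$.

The frame property, without control of the bounds, is governed by a weaker condition:
$$mK\cap\mathbb Z^d\subset L\quad\text{for some integer }m\ge1. \tag{F}$$

**Theorem 3.** *The following are equivalent.*

1. *Condition (F) holds.*
2. *$\Lambda$ is contained in a lattice satisfying (BL).*
3. *Whenever $X(\Psi)$ is a frame, so is $X^\Lambda(\Psi)$.*

*If these fail, then for every $\varepsilon\in(0,1)$ there is $\psi\in L^2$ such that $X(\psi)$ is a Riesz basis with bounds $1-\varepsilon,1+\varepsilon$, while $X^\Lambda(\psi)$ is not a Bessel sequence.*

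The method also settles the Parseval case.

**Proposition 4.** *Oversampling by $\Lambda$ takes all Parseval frames $X(\Psi)$ to Parseval frames if and only if*
$$B^jL\cap\mathbb Z^d\subset L\quad\text{for all }j\in\mathbb Z. \tag{P}$$

The implication $1\Rightarrow3$ of Theorem 1 is the theorem of [BL]. The sufficiency of (P) is not claimed as new either; compare the results on dual frames in [BL, §4]. To my knowledge, the following are new:

* the construction and classification of these super-wavelets for real dilations;
* the necessity of (BL) and (P) beyond the setting of [CSu];
* Theorem 3, whose negative part appears to be new even for $A=2$ and $\Lambda=\frac12\mathbb Z$.

Section 7 makes the criteria explicit in dimension one and for integer matrices.

Besides standard harmonic and functional analysis, we use three published results.

* **Krull's intersection theorem** [AM, Theorem 10.17]. If $M$ is a finitely generated module over a commutative Noetherian ring and $I$ is an ideal, then each element of $\bigcap_nI^nM$ is annihilated by an element of $1+I$.
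* **Szemerédi's theorem** [Sz]. For fixed $k$, subsets of $\{1,\dots,n\}$ containing no nonconstant $k$-term arithmetic progression have size $o(n)$.
* **Existence of wavelets** [DLS]. For every real expansive $A$ there is $\psi\in L^2$ such that $X(\psi)$ is an orthonormal basis.

## 2. Coherent sequences

Write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$.

The coherent sequences form a compact group $\Sigma$, invariant under the shift $(Sx)_j=x_{j+1}$. It is the dual of the discrete group $K$, with $x$ corresponding to the character
$$\chi_x(B^j\gamma)=e(\gamma\cdot x_j).$$
For $y\in\mathbb R^d$, the sequence $(A^jy)_j$ corresponds to $z\mapsto e(z\cdot y)$. These characters separate the points of $K$, so these sequences form a dense subgroup of $\Sigma$.

For $f,\psi\in L^2$ put $g_j(\xi)=\hat f(\xi)\overline{\hat\psi(B^{-j}\xi)}$. If $g_j\in L^2$ has bounded support, periodization over $B^j\mathbb Z^d$ and Parseval's identity give
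$$\sum_{k\in\mathbb Z^d}|\langle f,D^jT_{k+t}\psi\rangle|^2=\sum_{\gamma\in\mathbb Z^d}e(\gamma\cdot t)\int g_j(\xi+B^j\gamma)\overline{g_j(\xi)}\,d\xi. \tag{2}$$
The sum on the right is finite.

For $x\in\Sigma$ let $X_x(\Psi)=\{D^jT_{k+x_j}\psi\}_{j\in\mathbb Z,\,k\in\mathbb Z^d,\,\psi\in\Psi}$. The next lemma uses Laugesen's almost periodic functional [La], as do [J, BL].

**Lemma 5.** *Let $x\in\Sigma$. Then $X_x(\Psi)$ is a frame with bounds $a,b$, a Riesz basis, or an orthonormal basis if and only if $X(\Psi)$ has the same property.*

*Proof.* We show that each property passes from any $x\in\Sigma$ to any $x'\in\Sigma$. Suppose $X_x(\Psi)$ is a frame with bounds $a,b$.

Let $\hat f$ be bounded and supported in a compact set $O\not\ni0$. Let $w_j(t)$ be the sum of (2) over $\psi\in\Psi$. Since $T_yD^j=D^jT_{A^jy}$, the frame inequalities for $T_{-y}f$ read
$$a\|f\|^2\le\sum_jw_j(x_j+A^jy)\le b\|f\|^2\qquad(y\in\mathbb R^d). \tag{3}$$

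Put $m_j=\sum_\psi\int_O|\hat\psi(B^{-j}\xi)|^2d\xi$. Apply (3) with $\hat f=1_O$ and take mean values in $y$ of finite partial sums. This gives $\sum_jm_j\le b|O|$. Also
$$\sum_j|\det B|^{-j}m_j=\sum_\psi\sum_j\int_{B^{-j}O}|\hat\psi|^2<\infty,$$
because the sets $B^{-j}O$ have bounded overlap.

Let $n_j=\#\big(\mathbb Z^d\cap B^{-j}(O-O)\big)$. These numbers are bounded for $j\ge0$. For $j<0$,
$$n_j\le\big|B^{-j}(O-O)+[0,1]^d\big|=|\det B|^{-j}\,\big|O-O+B^j[0,1]^d\big|\le C|\det B|^{-j}.$$
By (2) and Cauchy–Schwarz, $\|w_j\|_\infty\le n_jm_j\|\hat f\|_\infty^2$. Therefore
$$\sum_j\|w_j\|_\infty<\infty. \tag{4}$$

Thus $x'\mapsto\sum_jw_j(x'_j)$ is continuous on $\Sigma$. By (3) and density, its values lie in $[a\|f\|^2,b\|f\|^2]$. The functions $f$ considered are dense in $L^2$, so $X_{x'}(\Psi)$ is a frame with bounds $a,b$.

By density in $\Sigma$ again, each finite subfamily of $X_{x'}(\Psi)$ is a termwise norm limit of finite subfamilies of systems $T_yX_x(\Psi)$. Hence the Riesz sequence inequalities also pass to $X_{x'}(\Psi)$, with the same constants. This proves the assertions about bases. ∎

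Put $\Sigma_G=\Sigma\cap G^{\mathbb Z}$. This is the annihilator of $N$.

**Lemma 6.** *The following are equivalent:*

*(i) condition (BL) holds;*

*(ii) the map $x\mapsto x_0$ takes $\Sigma_G$ onto $G$;*

*(iii) this map takes some finite shift-invariant subgroup $Y\subset\Sigma_G$ onto $G$.*

*Proof.* Clearly (iii) implies (ii). Under (ii), every $\gamma\in N\cap\mathbb Z^d$ has $e(\gamma\cdot\theta)=1$ for all $\theta\in G$, so $\gamma\in L$. This is (i).

Assume (i). We may assume $p>1$. Since $pK\subset N$, the group $M=K/N$ is a finitely generated module over the Noetherian ring $\mathcal R=(\mathbb Z/p\mathbb Z)[t^{\pm1}]$, with $t$ acting as $B$. By (BL), the finite group $\mathbb Z^d/L$ embeds in $M$.

For each nonzero $g\in\mathbb Z^d/L$, choose a maximal ideal $\mathfrak m$ containing the annihilator of $g$. Krull's theorem gives an $n$ with $g\notin\mathfrak m^nM$. The field $\mathcal R/\mathfrak m$ is a quotient of $\mathbb F_\ell[t^{\pm1}]$ for some prime $\ell$, so it is finite. Hence $M/\mathfrak m^nM$ is finite.

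Intersect these finitely many submodules $\mathfrak m^nM$ and take the preimage in $K$. We obtain a finite-index subgroup $N'\supset N$ with $BN'=N'$ and $N'\cap\mathbb Z^d=L$. Its annihilator $Y$ is a finite shift-invariant subgroup of $\Sigma_G$. Every character of $\mathbb Z^d/L$ extends to $K/N'$, which gives (iii). ∎

## 3. Construction of super-wavelets

**Sufficiency in Theorem 2(a).** Let $\sigma$ be a coherent permutation of $Y=G\times\{1,\dots,r\}$. On $\mathcal H=\ell^2(Y)$ define
$$U\delta_y=\delta_{\sigma^{-1}y},\qquad \rho(\eta)\delta_{(\theta,\alpha)}=\delta_{(\theta+\eta,\alpha)},\qquad v_0=(pr)^{-1/2}\sum_{y\in Y}\delta_y .$$
Let $v_1,\dots,v_r$ be an orthonormal basis of $\operatorname{span}\{\delta_{(0,\alpha)}\}_\alpha$ with $v_1=r^{-1/2}\sum_\alpha\delta_{(0,\alpha)}$. This is a super-affine structure.

Replacing $(v_\alpha)$ by $(\delta_{(0,\alpha)})$ only composes the analysis map of $X^{\mathfrak t}(\Psi)$ with a unitary on the coefficient space. After this replacement the system consists of the vectors
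$$D^jT_\lambda\psi\otimes\delta_{\sigma^{-j}(\lambda+\mathbb Z^d,\,\alpha)} .$$
Such a vector lies in $L^2\otimes\delta_y$ when $(\lambda+\mathbb Z^d,\alpha)=\sigma^jy$. So the system is the orthogonal union, over $y\in Y$, of the systems $X_{x(y)}(\Psi)\otimes\delta_y$, where $x(y)_j=\mathrm{pr}\,\sigma^jy$. Each $x(y)$ is coherent, so Lemma 5 gives all the asserted equivalences.

**Sufficiency in Theorem 2(b).** Use this construction with $r=1$ and $\sigma=\tau$. By (1), the formula
$$\rho\Big(\sum_jA^j\lambda_j\Big)=\rho\Big(\sum_j\tau^j(\lambda_j+\mathbb Z^d)\Big)$$
defines an extension of $\rho$. It is covariant because $U^{-1}\rho(\eta)U=\rho(\tau\eta)$ for $\eta\in G$.

**The implications $1\Rightarrow2\Rightarrow3\Rightarrow4$ in Theorem 1.** Under (BL), take $Y$ from Lemma 6(iii). The fibres of the homomorphism $Y\to G$ have a common size $r$. Identify $Y$ with $G\times\{1,\dots,r\}$ so that this homomorphism becomes $\mathrm{pr}$. The shift is then a coherent permutation, which proves 2. Orthogonal projection onto $L^2\otimes v_0$ preserves frame inequalities, so 2 implies 3. Trivially 3 implies 4.

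## 4. Realizing finite matrices as frame operators

For a twist $\mathfrak t$, $j\in\mathbb Z$ and $\gamma\in\mathbb Z^d$, define operators on $\mathcal H$ by
$$W_0(\gamma)\eta=\sum_{\theta\in G}\sum_{\alpha=1}^re(\gamma\cdot\theta)\langle\eta,\rho(\theta)v_\alpha\rangle\,\rho(\theta)v_\alpha,\qquad W_j(\gamma)=U^jW_0(\gamma)U^{-j}.$$
Note that $W_j(-\gamma)=W_j(\gamma)^*$. Two cases with $\mathcal H=\mathbb C$ and trivial $U,\rho$ will be used.

* The original system $X(\Psi)$ is the case $\Lambda=\mathbb Z^d$, $v_1=1$. Here $W_j(\gamma)=1$.
* The oversampled system $X^\Lambda(\Psi)$ is the case $v_1=p^{-1/2}$. Here $W_j(\gamma)=1_L(\gamma)$.

Let $J\subset\mathbb Z$ and $V\subset K$ be finite and nonempty, and let $u=(u_j)_{j\in J}$ be a family of functions $V\to\mathbb C$. Define a Hermitian form on $\ell^2(V;\mathcal H)$ by
$$q_u^{\mathfrak t}(h)=\sum_{j\in J}\ \sum_{\substack{z,z'\in V\\ z'-z\in B^j\mathbb Z^d}}u_j(z)\overline{u_j(z')}\,\big\langle W_j\big(B^{-j}(z'-z)\big)h(z'),h(z)\big\rangle. \tag{5}$$
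We identify Hermitian forms with operators.

**Lemma 7.** *Fix $J$ and $V$. To each $u$ and each $c\ge0$ one can assign a band-limited $\psi_{u,c}\in L^2$, independent of $\Lambda$ and $\mathfrak t$, such that the frame operator of $X^{\mathfrak t}(\psi_{u,c})$ is unitarily equivalent to*
$$(q_u^{\mathfrak t}\otimes I_1)\oplus(cW_0(0)\otimes I_2).$$
*Here $I_1,I_2$ are identity operators, $I_1$ acts on a nonzero space, and the unitary equivalence does not depend on $u$ or $c$.*

*Proof.* Choose $\xi_0$ outside the countable set $\bigcup_{n\ne0}(B^n-I)^{-1}K$. Since $BK=K$, the points $B^n\xi_0$ lie outside $K$ and are pairwise incongruent modulo $K$.

Let $E$ be a small closed ball centred at $\xi_0$. Put $E_{j,z}=B^{-j}(E+z)$ for $j\in J$ and $z\in V$. If the radius is small enough, the following hold.

(a) The sets $B^i(E+z)$, for $i\in\mathbb Z$ and $z\in V$, are pairwise disjoint.

(b) For $\gamma\in\mathbb Z^d$, the set $E_{j,z}+\gamma$ meets $E_{j',z'}$ only if $j=j'$ and $z'=z+B^j\gamma$. In that case the two sets coincide.

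(c) All $E_{j,z}$ are at distance at least some $\delta\in(0,\frac12)$ from $\mathbb Z^d$.

Indeed, these statements hold for the centres, and only finitely many intersections need to be excluded by shrinking $E$. For (a), this is because a compact subset of $\mathbb R^d\setminus\{0\}$ meets only finitely many of its $B$-dilates.

The $B$-dilates of
$$\Omega_0=\{\xi:|\xi|<\delta,\ |B^n\xi|\ge\delta\text{ for all }n\ge1\}$$
partition $\mathbb R^d\setminus\{0\}$. Put $\Omega=\Omega_0\setminus\bigcup_iB^i(E+V)$. Then the $B$-dilates of $\Omega\cup(E+V)$ also partition $\mathbb R^d\setminus\{0\}$. Define
$$\psi_{u,c}=\phi+\sum_{j\in J}\psi^{(j)},\qquad \hat\phi=\sqrt c\,1_\Omega,\qquad \widehat{\psi^{(j)}}=\sum_{z\in V}u_j(z)1_{E_{j,z}} .$$

Let $F\in L^2\otimes\mathcal H$, and let $\hat\psi$ be bounded with bounded support. Apply (2) at scale $n$ to the scalar functions $\langle F(\cdot),U^n\rho(\theta)v_\alpha\rangle$, with $t=\theta$. Summing over $\theta$ and $\alpha$ gives
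$$\sum_{\lambda,\alpha}|\langle F,\mathbf D^n\mathbf T_\lambda(\psi\otimes v_\alpha)\rangle|^2=\sum_\gamma\int\hat\psi(B^{-n}\xi)\overline{\hat\psi(B^{-n}\xi+\gamma)}\,\langle W_n(\gamma)\hat F(\xi+B^n\gamma),\hat F(\xi)\rangle\,d\xi .$$

By (b) and (c), the Fourier transforms of $\phi$ and of the different $\psi^{(j)}$ live on sets that are disjoint modulo $\mathbb Z^d$. Their contributions to this formula therefore add. For $\phi$, only $\gamma=0$ contributes.

Put $F_i=\mathbf D^{-i}F$. The contribution of $\psi^{(j)}$ at scale $i+j$ for $F$ equals its contribution at scale $j$ for $F_i$. Using (b) and summing over all scales, we obtain
$$\sum_{g\in X^{\mathfrak t}(\psi_{u,c})}|\langle F,g\rangle|^2=\sum_{i\in\mathbb Z}\left(\int_Eq_u^{\mathfrak t}\big((\hat F_i(\xi+z))_{z\in V}\big)\,d\xi+c\int_\Omega\langle W_0(0)\hat F_i(\xi),\hat F_i(\xi)\rangle\,d\xi\right).$$
By the partition property, $F\mapsto(\hat F_i|_{\Omega\cup(E+V)})_{i\in\mathbb Z}$ is unitary. This proves the lemma. ∎

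## 5. Necessity in Theorems 1 and 2

A relation $\sum_kB^{j_k}\gamma_k=0$ describes a cycle in $K$. We use a familiar fact from spectral graph theory: the lowest eigenvalue of the magnetic Laplacian on a cycle is largest when the flux is $\pi$.

**Lemma 8.** *Let $\mathfrak t$ be a twist with $W_0(0)=I$. Let $z_1,\dots,z_n\in K$ be distinct, with $n\ge2$, and put $z_{n+1}=z_1$. Suppose $z_{k+1}-z_k=B^{j_k}\gamma_k$ with $\gamma_k\in\mathbb Z^d$, and put $C_k=W_{j_k}(\gamma_k)$. Assume that $C_1,\dots,C_{n-1}$ are unitary and that $C_1\cdots C_n\ne I$.*

*Then there is a finite band-limited family $\Psi$ such that $X(\Psi)$ is a frame with lower bound $a_n=2-2\cos(\pi/n)$, but $a_n$ is not a lower bound for $X^{\mathfrak t}(\Psi)$. If the $j_k$ are distinct, $\Psi$ can be a single function. If $n=2$, then $X(\Psi)$ is tight with bound $a_2=2$.*

*Proof.* Apply Lemma 7 with $V=\{z_1,\dots,z_n\}$ and $J=\{j_1,\dots,j_n\}$. Put $s_k=1$ for $k<n$ and $s_n=-1$. Let $u^{(k)}$ be the family whose only nonzero member is
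$$u^{(k)}_{j_k}=\delta_{z_k}-s_k\delta_{z_{k+1}}.$$
Take $\Psi=(\psi_{u^{(k)},\,2/n})_{k=1}^n$. If the $j_k$ are distinct, take instead the single function $\psi_{u,2}$ with $u=\sum_ku^{(k)}$.

In either case, the frame operator of $X^{\mathfrak t}(\Psi)$ is equivalent to $(q\otimes I_1)\oplus2I$. Writing $h_k=h(z_k)$, we have
$$q(h)=2\sum_{k=1}^n\|h_k\|^2-2\operatorname{Re}\sum_{k=1}^ns_k\langle C_kh_{k+1},h_k\rangle .$$
For $X(\Psi)$ the same holds with the scalar form $q_0$ obtained by setting every $C_k=1$.

The eigenvectors of $q_0$ are $(\zeta^k)_{k=1}^n$ with $\zeta^n=-1$, and the eigenvalues are $2-2\operatorname{Re}\zeta$. So $X(\Psi)$ is a frame with lower bound $a_n\in(0,2]$, and it is tight if $n=2$. The eigenspace for $a_n$ is spanned by the two vectors with $\zeta=e^{\pm i\pi/n}$. On it, the pair $(h_1,h_n)$ takes every value in $\mathbb C^2$.

Choose a unit vector $\eta_1$ with $\omega:=\langle C_1\cdots C_n\eta_1,\eta_1\rangle\ne1$. Put $\eta_{k+1}=C_k^{-1}\eta_k$ for $k<n$. Then $\langle C_k\eta_{k+1},\eta_k\rangle=1$ for $k<n$, and $\langle C_n\eta_1,\eta_n\rangle=\omega$. Take $h$ in the above eigenspace with $h_1=1-\bar\omega$ and $h_n=1$. Then
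$$q\big((h_k\eta_k)_k\big)=q_0(h)+2\operatorname{Re}\big((\omega-1)h_1\overline{h_n}\big)=a_n\|h\|^2-2|\omega-1|^2<a_n\|h\|^2. \qquad∎$$

**The implication $4\Rightarrow1$ in Theorem 1.** Suppose (BL) fails. Then there is a relation
$$B^{j_1}\gamma_1+\dots+B^{j_{n-1}}\gamma_{n-1}+\gamma_n=0,\qquad\gamma_1,\dots,\gamma_{n-1}\in L,\quad\gamma_n\in\mathbb Z^d\setminus L .$$
Choose one with $n$ minimal, so $n\ge2$, and put $j_n=0$.

The exponents $j_1,\dots,j_n$ are distinct, since otherwise two terms could be merged. No nonempty subsum of the first $n-1$ terms vanishes, since it could be deleted. Thus the points $z_k=\sum_{i<k}B^{j_i}\gamma_i$, $1\le k\le n$, are distinct.

For the oversampled system we have $W_0(0)=1$, $C_1=\dots=C_{n-1}=1$ and $C_n=0$. Lemma 8 contradicts statement 4. This completes the proof of Theorem 1. ∎

**Necessity in Theorem 2(a).** Let $\mathfrak t$ be universal. Apply Lemma 7 with $J=\{0\}$, $V=\{0\}$, $u=1$ and $c=1$. The original system is then Parseval, so universality gives $W_0(0)=I$.

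Thus the unit vectors $\rho(\theta)v_\alpha$ form a Parseval frame of $\mathcal H$, hence an orthonormal basis. Consequently $\dim\mathcal H=pr$. Moreover, each $W_j$ is a unitary representation of $\mathbb Z^d$ consisting of the characters $\gamma\mapsto e(\gamma\cdot\theta)$, $\theta\in G$, each with multiplicity $r$.

We claim that
$$\sum_{k=1}^nB^{j_k}\gamma_k=0\quad\Longrightarrow\quad W_{j_1}(\gamma_1)\cdots W_{j_n}(\gamma_n)=I. \tag{6}$$
Use induction on $n$; the case $n=1$ is clear. If the partial sums $z_1,\dots,z_n$ are distinct, (6) follows from Lemma 8 and universality. Otherwise a proper consecutive block of terms sums to zero. Apply the induction hypothesis to that block, and then to the remaining terms.

Applying (6) to commutators shows that all the $W_j(\gamma)$ commute. Hence $\mathcal H$ is the orthogonal sum of joint eigenspaces $\mathcal H_x$, $x\in G^{\mathbb Z}$, on which $W_j(\gamma)=e(\gamma\cdot x_j)$. By (6), $x$ is coherent whenever $\mathcal H_x\ne0$. Since $W_j(\gamma)U^{-1}=U^{-1}W_{j+1}(\gamma)$, we have $U^{-1}\mathcal H_x=\mathcal H_{Sx}$.

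Put $Y=\{(x,i):1\le i\le\dim\mathcal H_x\}$ and $\sigma(x,i)=(Sx,i)$. The map $(x,i)\mapsto x_0$ is $r$-to-one onto $G$. Identifying $Y$ with $G\times\{1,\dots,r\}$ accordingly makes $\sigma$ a coherent permutation. ∎

**Necessity in Theorem 2(b).** Suppose in addition that $r=1$ and the structure is covariant. Put $\delta_\theta=\rho(\theta)v_1$. The joint eigenspaces are the lines $\mathbb C\delta_\theta$, so $U^{-1}\delta_\theta\in\mathbb C\delta_{\sigma\theta}$. Since $U$ fixes $v_0=p^{-1/2}\sum_\theta\delta_\theta$, in fact $U^{-1}\delta_\theta=\delta_{\sigma\theta}$.

By covariance, the permutation matrix $U^{-1}\rho(\eta)U$ commutes with all translations of $G$. It is therefore a translation $\rho(\tau\eta)$, and $\tau$ is an automorphism of $G$.

It follows that $\sigma(\theta+\eta)=\sigma\theta+\tau\eta$, so $\tau^j\eta=\sigma^j\eta-\sigma^j0$ for all $j$. Since $\Sigma$ is a group, $\tau$ is coherent. Finally, $\rho(A^j\lambda)=\rho(\tau^j(\lambda+\mathbb Z^d))$ and $\rho$ is faithful on $G$. This gives (1). ∎

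**Proof of Proposition 4.** If (P) fails, the minimal relation used above has $n=2$. Lemma 8 then gives a counterexample, after division by $\sqrt2$.

Conversely, assume (P) and let $X(\Psi)$ be Parseval. Take $f$ and $w_j$ as in Lemma 5. By (4), the functions
$$\Phi(y)=\sum_jw_j(A^jy),\qquad\Phi^\Lambda(y)=\frac1p\sum_j\sum_{\theta\in G}w_j(A^jy+\theta)$$
are almost periodic. Their Bohr–Fourier coefficients at $z$ are the sums of $\hat w_j(B^{-j}z)$ over $\{j:z\in B^j\mathbb Z^d\}$ and over $\{j:z\in B^jL\}$, respectively.

By (P), the second index set is either empty or equal to the first. The two agree for $z=0$. Since $\Phi\equiv\|f\|^2$, we get $\Phi^\Lambda\equiv\|f\|^2$. Setting $y=0$ and using density shows that $X^\Lambda(\Psi)$ is Parseval. ∎

## 6. Proof of Theorem 3

Assume (F). Let $L'=mK\cap\mathbb Z^d$, so that $m\mathbb Z^d\subset L'\subset L$, and let $\Lambda'\supset\Lambda$ be its dual lattice. Since $\sum_jB^jL'\subset mK$, the lattice $\Lambda'$ satisfies (BL). Conversely, if some $\Lambda'\supset\Lambda$ satisfies (BL), then (F) holds with $m=[\Lambda':\mathbb Z^d]$. So statements 1 and 2 are equivalent.

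Suppose they hold and $X(\Psi)$ has bounds $a,b$. Theorem 1 for $\Lambda'$, together with $\mathbb Z^d\subset\Lambda\subset\Lambda'$, shows that $X^\Lambda(\Psi)$ has bounds $a/p$ and $[\Lambda':\Lambda]\,b$.

It remains to construct the counterexamples when (F) fails.

### 6.1. An arithmetic obstruction

**Lemma 9.** *If (F) fails, there are $\theta\in G$ and $k\ge1$ such that, for every $x\in\Sigma$, the set $\{j:x_j=\theta\}$ contains no nonconstant arithmetic progression of length $2k+1$.*

*Proof.* Since (F) fails, $p>1$. For a prime $\ell\mid p$, let $p_\ell$ be the largest divisor of $p$ coprime to $\ell$.

Suppose that for each such $\ell$ there were an $i_\ell$ with $p_\ell(\ell^{i_\ell}K\cap\mathbb Z^d)\subset L$. The numbers $p_\ell$ have greatest common divisor $1$, so (F) would hold with $m=\prod_\ell\ell^{i_\ell}$. Hence there are a prime $\ell$, with $p=\ell^sp_\ell$, and vectors
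$$\gamma_i\in\ell^iK\cap\mathbb Z^d,\qquad p_\ell\gamma_i\notin L\qquad(i\ge1).$$

Let $\mathbb Z_\ell$ denote the $\ell$-adic integers, and let $\gamma_\infty\in\mathbb Z_\ell^d$ be a subsequential limit of $(\gamma_i)$. The module $M=K\otimes_{\mathbb Z}\mathbb Z_\ell$ is finitely generated over the Noetherian ring $\mathcal R=\mathbb Z_\ell[t^{\pm1}]$, with $t$ acting as $B$. By flatness of $\mathbb Z_\ell$, the group $K'\otimes\mathbb Z_\ell$ embeds in $M$ for each subgroup $K'\subset K$.

By construction, $\gamma_\infty\in\bigcap_i\ell^iM$. Krull's theorem gives $\varphi\in1+\ell\mathcal R$ with $\varphi\gamma_\infty=0$. Choose $\kappa\ge1$ so that all exponents of $\varphi$ lie in $[-\kappa,\kappa]$.

For $n\ge1$, regard $\mathcal R$ as a free module of rank $n$ over $\mathbb Z_\ell[t^{\pm n}]$. The determinant of multiplication by $\varphi$ is the norm
$$\prod_{\zeta^n=1}\varphi(\zeta t),$$
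where $\zeta$ runs over the $n$-th roots of unity in $\overline{\mathbb Q}_\ell$. As a determinant, it is congruent to $1$ modulo $\ell$. By Cayley–Hamilton, it is a multiple of $\varphi$ in $\mathcal R$. So it annihilates $\gamma_\infty$ and has the form $1-\ell\varphi_n(t^n)$, where $\varphi_n\in\mathcal R$ has all exponents in $[-\kappa,\kappa]$. Iterating gives
$$\gamma_\infty=\ell^s\varphi_n(t^n)^s\gamma_\infty .$$

Put $k=s\kappa$ and $K_n=\sum_{|i|\le k}B^{ni}\mathbb Z^d$, a free abelian group of finite rank. We have shown that $\gamma_\infty\in\ell^s(K_n\otimes\mathbb Z_\ell)$ for every $n\ge1$.

Fix a term $\gamma'$ of the sequence $(\gamma_i)$ with $\gamma'-\gamma_\infty\in\ell^s\mathbb Z_\ell^d$. Then
$$\gamma'\in K_n\cap\ell^s(K_n\otimes\mathbb Z_\ell)=\ell^sK_n.$$
Thus $\gamma=p_\ell\gamma'\in\mathbb Z^d\setminus L$ belongs to $pK_n$ for every $n\ge1$.

Choose $\theta\in G$ with $e(\gamma\cdot\theta)\ne1$. Suppose some $x\in\Sigma$ equals $\theta$ along a progression of length $2k+1$ and step $n\ge1$. After shifting, $x_{ni}=\theta$ for $|i|\le k$. Since $p\theta=0$, the character $\chi_x$ is trivial on $pK_n$. But $\chi_x(\gamma)=e(\gamma\cdot x_0)\ne1$, a contradiction. ∎

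### 6.2. Unbounded growth of the Bessel bound

For $\psi\in L^2$, let $\|\psi\|_X$ and $\|\psi\|_\Lambda$ be the square roots of the optimal Bessel bounds of $X(\psi)$ and $X^\Lambda(\psi)$. The value $\infty$ is allowed.

**Lemma 10.** *If (F) fails, the ratio $\|\psi\|_\Lambda/\|\psi\|_X$ is unbounded on the set where $0<\|\psi\|_X<\infty$.*

*Proof.* Take $\theta$ and $k$ from Lemma 9. Let $J=\{1,\dots,n\}$, and let $\nu_n$ be the largest size of a subset of $J$ without a nonconstant progression of length $2k+1$. On $\mathbb T^d$ put
$$\Delta(t)=\sum_{i=1}^d|e(t_i)-e(\theta_i)|^2.$$
By Lemma 9 and compactness of $\Sigma$, there is $\delta>0$ such that
$$\#\{j\in J:\Delta(x_j)<\delta\}\le\nu_n\qquad(x\in\Sigma). \tag{7}$$

Fix an integer $R\ge2dn/\delta$ and let $Q=\{0,\dots,R-1\}^d$. The group $\sum_{j\in J}B^j\mathbb Z^d$ is free abelian of finite rank. Take a box $V_0$ in it so large that the sets $V_j=V_0+B^jQ$ satisfy $|V_j|\le2|V_0|$ for all $j\in J$. Put $V=\bigcup_{j\in J}V_j$.

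Let $\mathcal C_j$ be the collection of nonempty intersections of $V_j$ with cosets of $B^j\mathbb Z^d$. For $C\in\mathcal C_j$ choose $z_C\in C$, and define the unit vector
$$u_{j,C}(z)=|C|^{-1/2}\,e\big(\theta\cdot B^{-j}(z-z_C)\big)\quad(z\in C),\qquad u_{j,C}=0\text{ off }C.$$
Put $u_j=\sum_{C\in\mathcal C_j}u_{j,C}$, and let $\psi=\psi_{u,0}$ be given by Lemma 7.

*Lower bound for $\|\psi\|_\Lambda$.* For the oversampled system, the form (5) is
$$q^\Lambda(h)=\sum_{j\in J}\sum_{C\in\mathcal C_j}\sum_{C'}|\langle h,u_{j,C}1_{C'}\rangle|^2,$$
where $C'$ runs over the at most $p$ nonempty intersections of $C$ with cosets of $B^jL$. The function $u_{j,C}$ is constant on each $C'$. Two applications of Cauchy–Schwarz give
$$q^\Lambda(1_{V_0})=\sum_{j,C,C'}\frac{|C'\cap V_0|^2}{|C|}\ge\frac1p\sum_{j,C}\frac{|C\cap V_0|^2}{|C|}\ge\frac1p\sum_{j\in J}\frac{|V_0|^2}{|V_j|}\ge\frac n{2p}|V_0| .$$
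Hence $\|\psi\|_\Lambda^2\ge n/(2p)$.

*Upper bound for $\|\psi\|_X$.* For the original system, the form (5) is $\sum_{j\in J}\|\Pi_jh\|^2$. Here $\Pi_j$ is the orthogonal projection of $\ell^2(K)$ onto the span of the vectors $u_{j,C}$, $C\in\mathcal C_j$.

Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\mathbb Z^d$. Each $C\in\mathcal C_j$ is a union of translates of $B^jQ$. Its maximal runs in the direction $B^j\mathbf e_i$ therefore have length at least $R$, so
$$\|u_{j,C}(\cdot+B^j\mathbf e_i)-e(\theta_i)u_{j,C}\|^2=\frac{|C\,\triangle\,(C-B^j\mathbf e_i)|}{|C|}\le\frac2R .$$
For different $C\in\mathcal C_j$, these differences have disjoint supports.

The unitary Fourier transform $\mathcal F:\ell^2(K)\to L^2(\Sigma)$, given by $\mathcal Fg(x)=\sum_zg(z)\overline{\chi_x(z)}$, turns $g\mapsto g(\cdot+z)$ into multiplication by $\chi_x(z)$. Summing over $i$, we get
$$\int_\Sigma\Delta(x_j)|\mathcal Fg(x)|^2\,dx\le\frac{2d}R\|g\|^2\qquad(g\in\operatorname{ran}\Pi_j).$$

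Let $P_j$ be the projection on $\ell^2(K)$ that corresponds to multiplication by the indicator of $\{x:\Delta(x_j)<\delta\}$. The last inequality gives $\|(I-P_j)\Pi_j\|^2\le2d/(R\delta)\le1/n$. Taking adjoints, we obtain
$$\|\Pi_jh\|\le\|P_jh\|+n^{-1/2}\|h\| .$$
By (7), $\sum_{j\in J}P_j\le\nu_nI$. Therefore
$$\sum_{j\in J}\|\Pi_jh\|^2\le(2\nu_n+2)\|h\|^2,$$
and so $\|\psi\|_X^2\le2\nu_n+2$.

Combining the two bounds,
$$\frac{\|\psi\|_\Lambda^2}{\|\psi\|_X^2}\ge\frac{n}{4p(\nu_n+1)}.$$
The right side tends to infinity by Szemerédi's theorem. ∎

### 6.3. Conclusion of the proof

Assume that (F) fails. Both $\|\cdot\|_X$ and $\|\cdot\|_\Lambda$ are suprema of continuous seminorms on $L^2$, so they are lower semicontinuous. Also $\|\psi\|_X\ge\|\psi\|_2$. It follows that $\mathcal B=\{\psi:\|\psi\|_X<\infty\}$ is a Banach space under $\|\cdot\|_X$.

The sets $\{\psi\in\mathcal B:\|\psi\|_\Lambda\le m\}$ are closed, convex and symmetric. If one had an interior point, it would contain a ball about $0$, contradicting Lemma 10. By Baire's theorem,
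$$\{\psi\in\mathcal B:X^\Lambda(\psi)\text{ is not Bessel}\}$$
is a dense $G_\delta$ subset of $\mathcal B$.

Let $X(\psi_0)$ be an orthonormal basis [DLS]. Choose $\psi$ in this dense set with $\|\psi-\psi_0\|_X<\varepsilon/3$. The synthesis operator of $X(\psi)$ is within $\varepsilon/3$ of a unitary. So $X(\psi)$ is a Riesz basis with bounds $1-\varepsilon,1+\varepsilon$, and $X^\Lambda(\psi)$ is not Bessel. This proves Theorem 3. ∎

## 7. Explicit criteria and examples

In dimension one, oversampling either preserves all frame bounds or can destroy the Bessel property.

**Corollary 11.** *Let $d=1$, $A=\beta$ with $|\beta|>1$, and $\Lambda=p^{-1}\mathbb Z$ with $p\ge2$. Let $\mu\in\mathbb Z[t]$ be the primitive minimal polynomial of $\beta$, with $\mu=0$ if $\beta$ is transcendental.*

*(a) Suppose $\mu$ reduces to a nonzero monomial modulo some prime $\ell\mid p$. Then there are Riesz bases $X(\psi)$, with bounds arbitrarily close to $1$, such that $X^\Lambda(\psi)$ is not Bessel.*

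*(b) Otherwise, oversampling preserves all frame bounds, and a covariant universal structure exists.*

*(c) A covariant universal structure on exactly $p$ copies of $L^2(\mathbb R)$ exists if and only if $\mu$ has a root in $(\mathbb Z/p\mathbb Z)^\times$.*

*Proof.* By Gauss's lemma, $K=\mathbb Z[\beta^{\pm1}]\cong\mathbb Z[t^{\pm1}]/(\mu)$. Also $L=p\mathbb Z$ and $N=pK$. A prime $\ell$ is invertible in $K$ exactly when $\mu$ becomes a unit of $\mathbb F_\ell[t^{\pm1}]$, that is, a nonzero monomial.

(a) Write any $m\ge1$ as $\ell^im'$ with $\ell\nmid m'$. Then $m'\in mK\cap\mathbb Z$, but $m'\notin p\mathbb Z$. So (F) fails, and Theorem 3 applies.

(b) If (BL) failed, $K$ would contain a non-integer element of $p^{-1}\mathbb Z$. It would then contain $1/\ell$ for some prime $\ell\mid p$. So (BL) holds.

Take $Y$ from Lemma 6, and $y\in Y$ with $y_0=1/p$. As $py=0$, we have $Y=\langle y\rangle\oplus\{x\in Y:x_0=0\}$. Use this splitting in the construction of Section 3, so that $\rho(1/p)$ is translation by $y$. Coherence gives $\mu(S)y=0$. We may therefore define $\rho(g(\beta)/p)$ to be translation by $g(S)y$, for $g\in\mathbb Z[t^{\pm1}]$. This extension is covariant.

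(c) The automorphisms of $G$ are the multiplications by units $u$ modulo $p$. Both conditions in Theorem 2(b) reduce to $\mu(u)\equiv0\pmod p$. ∎

**Corollary 12.** *Let $A$ be an integer matrix. Oversampling by $\Lambda$ preserves the frame property of all affine frames if and only if $(A^n-I)\Lambda\subset\mathbb Z^d$ for some $n\ge1$.*

*Proof.* For integer $A$, coherence means that $x_{j+1}=Ax_j$ for all $j$. By Lemma 6, a lattice $\Lambda'$ satisfies (BL) exactly when $A$ permutes $\Lambda'/\mathbb Z^d$. If $\Lambda$ lies in such a lattice, some power of $A$ fixes $G$ pointwise. Conversely, $\Lambda'=(A^n-I)^{-1}\mathbb Z^d$ is such a lattice. Now apply Theorem 3. ∎

**Examples.**

1. Take $\beta=p=2$. There is a Riesz basis $\{2^{j/2}\psi(2^jx-k)\}$ for which $\{2^{j/2}\psi(2^jx-k/2)\}$ is not a Bessel sequence.

2. The Dutkay–Jorgensen theorem, with $p$ copies and the commutation relations, holds for $\beta=3/2$ with $\gcd(p,6)=1$, for $\beta=\sqrt2$ with $p=7$, and for transcendental $\beta$ with any $p$.

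3. Take $\beta=(1+\sqrt5)/2$ and $p=2$. Identifying $G$ with $\mathbb Z/2\mathbb Z$, the group $\Sigma_G$ consists of $0$ and the three shifts of the periodic sequence $\overline{011}$. Every cycle of a coherent permutation therefore has an even number of points over $1$, so $r$ must be even. The choice $Y=\Sigma_G$ gives $r=2$. Thus twofold oversampling generates super-wavelets in four copies of $L^2(\mathbb R)$, and no universal structure uses fewer.

4. Take $\beta=1+\sqrt3$ and $p=2$. No nonzero power of $\beta$ is rational, so (P) holds and every Parseval frame stays Parseval. But $\mu=t^2-2t-2\equiv t^2\pmod2$. So Riesz bases with bounds arbitrarily close to $1$ can become non-Bessel.

5. Take $A=\operatorname{diag}(2,4)$ and $\Lambda=\mathbb Z^2+\mathbb Z(\frac13,\frac13)$. Then $(A^2-I)\Lambda\subset\mathbb Z^2$, but $A\Lambda\not\subset\Lambda$. Every frame stays a frame, but some frame bounds are lost. Hence (F) is strictly weaker than (BL).
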